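\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{T\oplus T^*}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ol}{\overline}

\title{Stability of generalized K\"ahler structures\\ by the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goto proved that a generalized K\"ahler structure with one pure spinor on a compact manifold persists when its generalized complex structure is deformed. We give a short proof of this theorem without a power series construction. The implicit function theorem solves one elliptic equation, and one $L^2$ inequality shows that the resulting pure spinor is closed. The proof also yields Goto's cohomological parameters, and it applies to deformations which are not analytic.
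\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Generalized complex geometry originates in the work of Hitchin \cite{Hi}, and its K\"ahler counterpart in the thesis of Gualtieri \cite{Gu1}. By a theorem of Kodaira and Spencer \cite{KS}, a compact K\"ahler manifold remains K\"ahler when its complex structure is slightly deformed. Goto \cite{Go} extended this to generalized K\"ahler structures in which one of the two generalized complex structures is given by a closed pure spinor. As an application he constructed generalized K\"ahler structures from holomorphic Poisson structures. Another construction in the Poisson case is due to Gualtieri \cite{Gu3}.

Goto builds the deformed spinor as a formal power series, shows that an obstruction class vanishes at each order, and proves convergence by majorants. Cavalcanti \cite{Ca} shortened the formal part considerably, and his is the simplest earlier proof we know. It keeps the induction on the order, and it outlines the convergence argument along the lines of Kodaira and Spencer.

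The aim of this paper is to remove both the induction and the convergence argument. The definitions are recalled in section 1, and the statement is as follows.

\medskip\noindent
{\bf Theorem 3.1} (Goto). {\it Let $X$ be compact and let $(\J,\psi)$ be a generalized K\"ahler structure with one pure spinor on $X$. For every analytic family $\{\J_t\}$ of generalized complex structures over a disk $\triangle\subset\C$ about $0$, with $\J_0=\J$, there are a smaller disk $\triangle'$ about $0$ and an analytic family $\{\psi_t\}_{t\in\triangle'}$, with $\psi_0=\psi$, such that each $(\J_t,\psi_t)$ is a generalized K\"ahler structure with one pure spinor.}
\medskip

In section 1 we recall two bundles $K^1$, $K^2$ of differential forms introduced by Goto. Writing $\pi$ for the projection onto $K^1$, we prove the inequality
\[
(\Delta\kappa,\kappa)\le 4\|d\kappa\|^2+2\|\pi d^*\kappa\|^2\qquad(\kappa\in\Gamma(K^2)). \tag{$*$}
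\]
It comes from the generalized K\"ahler identities and the parallelogram law. In section 2 we write down pure spinors $h\psi$ which are compatible with $\J_t$ and are parametrized by the sections of $K^1$. They satisfy $d(h\psi)=h\kappa$ with $\kappa\in\Gamma(K^2)$.

The theorem is proved in section 3. The equation $d(h\psi)=0$ is overdetermined, so we solve only
\[
\pi d^*d(h\psi)=0 .
\]
The linearization of this equation is $\frac12\Delta$, and the implicit function theorem applies. The inequality $(*)$ then gives $\|\kappa\|_1\le2\|(h-1)\kappa\|_1$ in a Sobolev norm. Since $h$ is close to $1$, this forces $\kappa=0$. The harmonic part of $\pi(h\psi)$ can be prescribed at the same time, which proves Goto's second theorem.

\medskip\noindent
{\bf Theorem 3.2} (Goto). {\it In theorem 3.1 one can take $\psi_t=\psi_{t,0}$, where $\{(\J_t,\psi_{t,s})\}$ is an analytic family of generalized K\"ahler structures with one pure spinor, $t\in\triangle'$, and $s$ runs over a neighbourhood $W$ of $0$ in $H^1(K^\bullet)$. For each $t$, the map $s\mapsto[\psi_{t,s}]$ from $W$ to de Rham cohomology is injective.}
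\medskip

Section 4 checks by elliptic regularity that the solutions are smooth. In section 5 we observe that the analyticity assumed in \cite{Go} and \cite{Ca} is not needed for existence. The appendix proves the two known lemmas of generalized geometry that we use. Thus we assume only the linear algebra of spinors, standard elliptic theory and the implicit function theorem.

Several ingredients are taken from earlier work. The ansatz $h=e^ae^b$ and the fact that $\kappa$ lies in $K^2$ are due to Goto, and we derive the latter as Cavalcanti does. The generalized K\"ahler identities are Gualtieri's \cite{Gu2}. The device of solving a determined equation first and removing the remainder by an estimate goes back to Kuranishi \cite{Ku}. What we add is the choice of the equation and the inequality $(*)$. The latter takes the place of Goto's ellipticity and injectivity lemmas \cite[\S1.3]{Go} and of the Green operator computation in \cite[\S3]{Ca}.

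\section{Generalized complex and K\"ahler structures}

\subsection{Generalized complex structures}

Throughout, $X$ is a compact manifold of dimension $2n$ and $S=\wedge^\bullet T^*X\otimes\C$. Sections are smooth unless a H\"older class is specified. We refer to \cite{Ch}, \cite{Gu1} for the linear algebra in this subsection.

The bundle $\TT$ carries the pairing $\langle v+\theta,w+\eta\rangle=\frac12(\theta(w)+\eta(v))$ of signature $(2n,2n)$. Its Clifford algebra acts on $S$ by $(v+\theta)\cdot\alpha=i_v\alpha+\theta\wedge\alpha$. We identify $\so=\so(\TT)$ with the skew quadratic elements of the Clifford algebra, so that $a(E)=aE-Ea$. A section $a$ of $\so$ therefore acts on $S$, and conjugation $\Ad_{e^a}$ by $e^a$ acts on $\TT$ as the orthogonal transformation $\exp a$.

An \emph{almost generalized complex structure} is an orthogonal endomorphism $\I$ of $\TT$ with $\I^2=-1$. Let $L=L_\I$ be its $-\sqrt{-1}$-eigenbundle. As a section of $\so$, $\I$ acts on $S$, with eigenvalue $p\sqrt{-1}$ on the summand $U^p_\I$ of
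\[
S=U_\I^{-n}\oplus\cdots\oplus U_\I^{n},\qquad U_\I^{-n+m}\cong\wedge^m\ol L\otimes U_\I^{-n}.
\]
Here $U_\I^{-n}$ is the line annihilated by $L$, and its elements are all even or all odd. The bundle $\ol L$ acts by exterior product and $L$ by contraction. A \emph{non-degenerate pure spinor} $\psi$ is a nowhere vanishing section of $U_\I^{-n}$ for some $\I$. Its annihilator $L_\psi=L_\I$ determines $\I$, and we write $\I=\J_\psi$.

By Cartan's formulas, for sections $E_1,E_2$ of $(\TT)\otimes\C$ the operator $[E_1,E_2]_d=[\{d,E_1\},E_2]$ is the action of another such section. On an isotropic subbundle this is the Courant bracket. One calls $\I$ \emph{integrable}, or a \emph{generalized complex structure}, if $\Gamma(L)$ is closed under it. For $E_1,E_2\in\Gamma(L_\psi)$ we have $[E_1,E_2]_d\cdot\psi=-E_2E_1d\psi$, so $\J_\psi$ is integrable when $d\psi=0$.

The following known lemma (\cite{Gu1}, \cite[\S2]{Ca}) is proved in the appendix.

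\begin{lemma}\label{type}
For an almost generalized complex structure $\I$, the operator $d$ maps sections of $U^p_\I$ to sections of $U_\I^{p-3}\oplus U_\I^{p-1}\oplus U_\I^{p+1}\oplus U_\I^{p+3}$. If $\I$ is integrable, the components in $U_\I^{p\pm3}$ vanish.
\end{lemma}

\subsection{Generalized K\"ahler structures with one pure spinor}

\begin{definition}
An almost generalized complex structure $\J$ and a non-degenerate pure spinor $\psi$ are \emph{compatible} if $\J$ commutes with $\J_\psi$ and $\langle-\J\J_\psi\,\cdot\,,\cdot\,\rangle$ is positive definite. If moreover $\J$ is integrable and $d\psi=0$, then $(\J,\psi)$ is a \emph{generalized K\"ahler structure with one pure spinor}.
\end{definition}

We fix such a structure from now on. Put $V_+=\ol L_\J\cap\ol L_\psi$ and $V_-=L_\J\cap\ol L_\psi$, so that $\ol L_\psi=V_+\oplus V_-$. Since $-\J\J_\psi=\pm1$ on $V_\pm\oplus\ol V_\pm$, the form $\pm\langle E,\ol E\rangle$ is positive on $V_\pm$. Because the signature is $(2n,2n)$, both bundles have rank $n$. We obtain a bigrading
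\[
S=\bigoplus_{0\le i,j\le n}S^{i,j},\qquad S^{i,j}=\wedge^iV_+\cdot\wedge^jV_-\cdot\psi=U_\J^{\,i-j}\cap U_{\J_\psi}^{-n+i+j}.
\]
For the last equality, note that $\J$ preserves $L_\psi$ and hence acts on $\psi$ by a scalar $p_0\sqrt{-1}$. It then acts on $S^{i,j}$ by $(p_0+i-j)\sqrt{-1}$. These eigenvalues must run from $-n\sqrt{-1}$ to $n\sqrt{-1}$, so $p_0=0$.

Lemma \ref{type}, applied to $\J$ and $\J_\psi$, shows that $d$ changes each of $i-j$ and $i+j$ by $\pm1$. Hence
\[
d=D_++D_-,
\]
where $D_+$ changes $i$ by $\pm1$ and preserves $j$, while $D_-$ changes $j$ by $\pm1$ and preserves $i$. The generalized K\"ahler identities \cite[Proposition 2]{Gu2} take the following form, which is also proved in the appendix.

\begin{lemma}\label{identity}
There are a volume form on $X$ and a Hermitian metric on $S$ for which the $S^{i,j}$ are mutually orthogonal and the formal adjoint of $d$ is $d^*=D_--D_+$.
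\end{lemma}

We write $(\ ,\ )$ and $\|\ \|$ for the resulting $L^2$ product and norm. Let $\Delta=dd^*+d^*d$, and let $P$ be the orthogonal projection onto $\ker\Delta$. Since $2D_-=d+d^*$ and $2D_+=d-d^*$, we have
\begin{equation}\label{laplace}
\Delta=4D_-^2=-4D_+^2,\qquad(\Delta\alpha,\alpha)=4\|D_\pm\alpha\|^2 .
\end{equation}
The first expression for $\Delta$ preserves $i$ and the second preserves $j$. So $\Delta$ and $P$ preserve the bigrading.

Fix $0<\gamma<1$. We use the following facts of Hodge theory, which hold for any choice of metric because the de Rham complex is elliptic (see \cite[Appendix]{Be}).
\begin{itemize}
\item The operator $\Delta$ is elliptic, and $\ker\Delta$ is a finite dimensional space of smooth closed forms. The projection $P$ vanishes on the images of $d$ and $d^*$.
\item The map $\frac12\Delta+P:C^{2,\gamma}(S)\to C^{0,\gamma}(S)$ is an isomorphism.
\item The norm defined by
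\[
\|\alpha\|_1^2=(\Delta\alpha,\alpha)+\|P\alpha\|^2=\|d\alpha\|^2+\|d^*\alpha\|^2+\|P\alpha\|^2
\]
is equivalent to the Sobolev norm of $W^{1,2}$.
\end{itemize}

\subsection{The bundles $K^1$ and $K^2$}

The first two terms of Goto's complex $0\to K^1\to K^2\to\cdots$, whose differential is $d$, are
\[
K^1=S^{1,1},\qquad K^2=S^{0,1}\oplus S^{2,1}\oplus S^{1,0}\oplus S^{1,2}.
\]
Thus $H^1(K^\bullet)$ is the space of closed sections of $K^1$. Let $\pi$ be the orthogonal projection of $S$ onto $K^1$. It commutes with $\Delta$ and $P$. The products $D_+D_-$ and $D_-D_+$ change both indices, so (\ref{laplace}) gives
\begin{equation}\label{half}
\pi d^*du=(D_-^2-D_+^2)u=\tfrac12\Delta u\qquad(u\in\Gamma(K^1)).
\end{equation}
In particular $\|du\|^2=\frac12(\Delta u,u)$, and $H^1(K^\bullet)$ is the space of harmonic sections of $K^1$.

\begin{lemma}\label{key}
Every section $\kappa$ of $K^2$ satisfies
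\[
(\Delta\kappa,\kappa)\le4\|d\kappa\|^2+2\|\pi d^*\kappa\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_++\kappa_-$ with $\kappa_+\in S^{0,1}\oplus S^{2,1}$ and $\kappa_-\in S^{1,0}\oplus S^{1,2}$, and put
\[
\xi_+=D_+\kappa_+\in S^{1,1}\oplus S^{3,1},\qquad \xi_-=D_-\kappa_-\in S^{1,1}\oplus S^{1,3}.
\]
Every component of $D_-\kappa_+$ and of $D_+\kappa_-$ has both indices even. Therefore
\[
\pi d\kappa=\pi\xi_-+\pi\xi_+,\qquad \pi d^*\kappa=\pi\xi_--\pi\xi_+,
\]
and $(d\kappa)^{3,1}=\xi_+^{3,1}$, $(d\kappa)^{1,3}=\xi_-^{1,3}$. Since $\Delta$ preserves the bigrading, (\ref{laplace}) and the parallelogram law give
\begin{align*}
(\Delta\kappa,\kappa)&=4\|\xi_+\|^2+4\|\xi_-\|^2\\
&=2\|\pi d^*\kappa\|^2+2\|\pi d\kappa\|^2+4\|(d\kappa)^{3,1}\|^2+4\|(d\kappa)^{1,3}\|^2 .
\end{align*}
The last three terms add up to at most $4\|d\kappa\|^2$.
\end{proof}

\section{Deformations of generalized complex structures}

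We first move $\J$ to a nearby structure by an element $e^a$.

\begin{lemma}\label{log}
Let $\J'$ be an almost generalized complex structure which is $C^0$-close to $\J$. Then $a=\frac12\log(-\J'\J)$ is a section of $\so$, and $\Ad_{e^a}\J=\J'$.
\end{lemma}

\begin{proof}
The endomorphism $g=-\J'\J$ is orthogonal and close to $1$, so its logarithm is skew. From $\J g\J^{-1}=g^{-1}$ we see that $a$ anticommutes with $\J$. Hence $\exp(a)\J\exp(-a)=\exp(2a)\J=g\J=\J'$.
\end{proof}

The logarithm is a Cauchy integral of the resolvent of $g$. So $a$ depends analytically on $\J'$ in every H\"older norm, on one fixed $C^0$-neighbourhood of $\J$.

Next we move $\psi$ while keeping $\J$ fixed. An element $u$ of $K^1$ is $c\cdot\psi$ for a unique $c\in V_+\cdot V_-\subset\so\otimes\C$. Put $b(u)=c+\ol c$. This defines a real-linear bundle map $b:K^1\to\so$, and
\begin{equation}\label{b}
b(u)\cdot\psi=u,\qquad[b(u),\J]=0 .
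\end{equation}
Indeed $\ol c\in\wedge^2L_\psi$ annihilates $\psi$, and $\J$ has opposite eigenvalues on $V_+$ and $V_-$. For sections $a$ of $\so$ and $u$ of $K^1$, we define an automorphism of $S$ by
\[
h(a,u)=e^ae^{b(u)} .
\]

\begin{proposition}[{\cite[\S3]{Go}, \cite[\S3]{Ca}}]\label{K2}
Let $h=h(a,u)$ and $\J'=\Ad_{e^a}\J$. Then $h\psi$ is a non-degenerate pure spinor compatible with $\J'$. If $\J'$ is integrable, then $h^{-1}d(h\psi)$ is a section of $K^2$.
\end{proposition}

\begin{proof}
By (\ref{b}), the real orthogonal transformation $\Ad_h$ takes the pair $(\J,\J_\psi)$ to $(\J',\J_{h\psi})$. This proves the first assertion. It also shows that $h$ maps $U^p_\J$ to $U^p_{\J'}$ and $U^q_{\J_\psi}$ to $U^q_{\J_{h\psi}}$. In particular $h\psi\in U^0_{\J'}\cap U^{-n}_{\J_{h\psi}}$. If $\J'$ is integrable, lemma \ref{type} gives
\[
d(h\psi)\in\bigl(U^{-1}_{\J'}\oplus U^{1}_{\J'}\bigr)\cap\bigl(U^{-n+1}_{\J_{h\psi}}\oplus U^{-n+3}_{\J_{h\psi}}\bigr).
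\]
So $h^{-1}d(h\psi)$ has components only in those $S^{i,j}$ with $i-j=\pm1$ and $i+j\in\{1,3\}$. These are the four summands of $K^2$.
\end{proof}

\section{The stability theorem}

A family of smooth sections is called \emph{analytic} if it is a real analytic map from the parameter space into $C^{k,\gamma}$ for every $k$. As $\J_t$ is a real tensor, analyticity in $t\in\C$ refers to $\mathrm{Re}\,t$ and $\mathrm{Im}\,t$. This includes the families defined by holomorphic families $\varepsilon(t)$ of solutions of the Maurer--Cartan equation. The proof treats one norm at a time: if $\J_t$ is assumed analytic in $C^{k,\gamma}$ for just one $k\ge2$, the conclusions hold with analyticity in that norm.

\begin{theorem}[Goto]\label{main}
Let $X$ be compact and let $(\J,\psi)$ be a generalized K\"ahler structure with one pure spinor on $X$. For every analytic family $\{\J_t\}$ of generalized complex structures over a disk $\triangle\subset\C$ about $0$, with $\J_0=\J$, there are a smaller disk $\triangle'$ about $0$ and an analytic family $\{\psi_t\}_{t\in\triangle'}$, with $\psi_0=\psi$, such that each $(\J_t,\psi_t)$ is a generalized K\"ahler structure with one pure spinor.
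\end{theorem}

\begin{theorem}[Goto]\label{main2}
In theorem \ref{main} one can take $\psi_t=\psi_{t,0}$, where $\{(\J_t,\psi_{t,s})\}$ is an analytic family of generalized K\"ahler structures with one pure spinor, $t\in\triangle'$, and $s$ runs over a neighbourhood $W$ of $0$ in $H^1(K^\bullet)$. For each $t$, the map $s\mapsto[\psi_{t,s}]$ from $W$ to de Rham cohomology is injective.
\end{theorem}

We use the implicit function theorem in the following form \cite[\S15]{De}. Let $f(y,u)$ be an analytic map between real Banach spaces, with $f(y_0,u_0)=0$ and $\partial_uf(y_0,u_0)$ invertible. Then there is an open ball about $u_0$ in which $f(y,u)=0$ has exactly one solution for each $y$ near $y_0$, and this solution is analytic in $y$. The same holds with ``smooth'' in place of ``analytic''.

\begin{proposition}\label{solve}
There are neighbourhoods $N$ of $0$ in $C^{2,\gamma}(\so)$ and $W$ of $0$ in $H^1(K^\bullet)$, and an analytic map $u:N\times W\to C^{2,\gamma}(K^1)$ with $u(0,0)=0$, such that $\phi=h(a,u(a,s))\psi$ satisfies
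\begin{equation}\label{gauge}
\pi d^*d\phi=0,\qquad\pi P\phi=s .
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
F(a,u)=\pi(d^*d+P)\bigl(e^ae^{b(u)}\psi\bigr).
\]
This map is built from bounded linear maps and from products and exponentials in the Banach algebra $C^{k,\gamma}(\mathrm{End}\,S)$. It is therefore analytic from $C^{k,\gamma}(\so)\times C^{k,\gamma}(K^1)$ to $C^{k-2,\gamma}(K^1)$ for every $k\ge2$. Take $k=2$. We have $F(0,0)=P\pi\psi=0$, and by (\ref{b}) and (\ref{half})
\[
\partial_uF(0,0)=\tfrac12\Delta+P .
\]
This is invertible on sections of $K^1$, since it is invertible on sections of $S$ and commutes with $\pi$. The implicit function theorem gives an analytic solution $u(a,s)$ of $F(a,u)=s$ with $u(0,0)=0$. Now $P$ kills $\pi d^*d\phi$ and fixes $\pi P\phi$ and $s$. So $F(a,u)=s$ splits into the two equations (\ref{gauge}).
\end{proof}

\begin{proposition}\label{vanish}
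There is $\epsilon>0$ with the following property. Let $h$ be an endomorphism of $S$ with $\|h-1\|_{C^1}<\epsilon$, and let $\kappa$ be a section of $K^2$. If $h\kappa$ is exact and $\pi d^*(h\kappa)=0$, then $\kappa=0$.
\end{proposition}

\begin{proof}
Put $\rho=\kappa-h\kappa$. The operators $d$, $\pi d^*$ and $P$ all kill $h\kappa$, so each takes the same value on $\kappa$ as on $\rho$. By lemma \ref{key},
\[
\|\kappa\|_1^2=(\Delta\kappa,\kappa)+\|P\kappa\|^2\le4\|d\rho\|^2+2\|\pi d^*\rho\|^2+\|P\rho\|^2\le4\|\rho\|_1^2 .
\]
On the other hand $\|\rho\|_1\le C\|h-1\|_{C^1}\|\kappa\|_1$ with $C$ independent of $h$ and $\kappa$, because $\|\ \|_1$ is equivalent to the $W^{1,2}$ norm. It suffices to take $\epsilon=1/(2C)$.
\end{proof}

\begin{proof}[Proof of theorems \ref{main} and \ref{main2}]
Shrink $N$ and $W$ so that proposition \ref{regular} below applies and $\|h(a,u(a,s))-1\|_{C^1}<\epsilon$ on $N\times W$. Choose $\triangle'$ so that $a_t=\frac12\log(-\J_t\J)$ is defined and lies in $N$ for $t\in\triangle'$. Put
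\[
h=h(a_t,u(a_t,s)),\qquad\psi_{t,s}=h\psi .
\]
Then $\psi_{0,0}=\psi$, and $\{\psi_{t,s}\}$ is an analytic family of smooth forms by proposition \ref{regular}.

By lemma \ref{log} and proposition \ref{K2}, $\psi_{t,s}$ is a non-degenerate pure spinor compatible with $\J_t$, and $d\psi_{t,s}=h\kappa$ for a section $\kappa$ of $K^2$. The form $h\kappa$ is exact, and $\pi d^*(h\kappa)=0$ by (\ref{gauge}). Proposition \ref{vanish} gives $\kappa=0$. Hence $d\psi_{t,s}=0$, and $(\J_t,\psi_{t,s})$ is a generalized K\"ahler structure with one pure spinor.

Finally $s=\pi P\psi_{t,s}$ by (\ref{gauge}). Since $P$ kills exact forms, the de Rham class of $\psi_{t,s}$ determines $s$.
\end{proof}

\section{The regularity}

We use Schauder regularity in the following form (\cite{DN}, \cite[Appendix]{Be}). If a linear elliptic system of second order has coefficients and right hand side in $C^{m,\gamma}$, then every $C^{2,\gamma}$ solution lies in $C^{m+2,\gamma}$.

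\begin{proposition}\label{regular}
If $N$ and $W$ are small enough, then $u(a,s)$ is smooth whenever $a$ is smooth. Moreover, let $k\ge2$, and let $a_t\in N$ be a family of smooth sections which is analytic (respectively smooth) as a map into $C^{k,\gamma}$. Then so is $(t,s)\mapsto u(a_t,s)$.
\end{proposition}

\begin{proof}
Let $a$ be smooth. In local coordinates the first equation of (\ref{gauge}) reads
\[
\sum_{\mu,\nu}A^{\mu\nu}(x,u)\,\partial_\mu\partial_\nu u=R(x,u,\partial u),
\]
with $A^{\mu\nu}$ and $R$ smooth. The coefficients $A^{\mu\nu}$ involve only the values of $a$ and $u$, and for $a=0$, $u=0$ they are the leading coefficients of $\frac12\Delta$. Take $N$ and $W$ so small that, at every point $(a,u(a,s))$, this system is elliptic and $\partial_uF:C^{2,\gamma}\to C^{0,\gamma}$ is invertible. If $u\in C^{m,\gamma}$ with $m\ge2$, then the coefficients and the right hand side are in $C^{m-1,\gamma}$, so $u\in C^{m+1,\gamma}$. Thus $u$ is smooth.

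At such a smooth solution, $\partial_uF$ is the sum of an elliptic operator with smooth coefficients and an operator with values in $\ker\Delta$. By Schauder regularity it is therefore also invertible from $C^{k,\gamma}$ to $C^{k-2,\gamma}$. Apply the implicit function theorem in these spaces to $F(a_t,u)=s$ at any given parameter $(t_0,s_0)$. Near $(t_0,s_0)$ we obtain a solution with the required dependence on $(t,s)$. It equals $u(a_t,s)$ by the uniqueness in $C^{2,\gamma}$.
\end{proof}

\section{Applications}

\subsection{Deformations which are not analytic}

\begin{theorem}
Let $(\J,\psi)$ be a generalized K\"ahler structure with one pure spinor on a compact manifold. Then every generalized complex structure $\J'$ sufficiently close to $\J$ in $C^{2,\gamma}$ is part of a generalized K\"ahler structure with one pure spinor $(\J',\psi')$. Theorems \ref{main} and \ref{main2} hold for families with any finite number of real parameters, and also with ``smooth'' in place of ``analytic''.
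\end{theorem}

\begin{proof}
The proof in section 3 that $\psi_{t,s}$ is closed and compatible with $\J_t$ uses only that $\J_t$ is integrable and that $a_t\in N$. So it applies to a single $\J'$ near $\J$. The dependence on parameters is given by proposition \ref{regular}.
\end{proof}

All the arguments, including those of the appendix, remain valid when $d$ is replaced by $d+H\wedge$ for a closed real $3$-form $H$. This gives the twisted version of the theorem stated in \cite{Ca}.

\subsection{Poisson structures}

A compact K\"ahler manifold with K\"ahler form $\omega$ carries the structure $(\J,e^{\sqrt{-1}\omega})$, where $\J$ comes from the complex structure. For a holomorphic Poisson structure $\beta$, the bundles $\Ad_{e^{t\beta}}L_\J$ define an analytic family of generalized complex structures $\J_{t\beta}$ (see \cite{Gu1}). Theorem \ref{main} then recovers the generalized K\"ahler structures $(\J_{t\beta},\psi_t)$ whose existence was shown in \cite[\S5.3]{Go}.

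\section{Appendix}

We prove the two known lemmas quoted in section 1.

\begin{proof}[Proof of lemma \ref{type}]
Write $d=\sum_kd_k$, where $d_k$ sends sections of $U_\I^p$ to sections of $U_\I^{p+k}$. Only odd $k$ occur, by parity, and $d_{-k}$ is the complex conjugate of $d_k$. So it suffices to show that $d_k=0$ when $k>3$, and also when $k=3$ and $\I$ is integrable.

For local sections $E_1,E_2,E_3$ of $L$, we have
\[
\{[\{d,E_1\},E_2],E_3\}=2\langle[E_1,E_2]_d,E_3\rangle .
\]
The right hand side is a function, so it preserves each $U^p_\I$, and it is zero if $\I$ is integrable. On the left, the contribution of $d_k$ shifts $p$ by $k-3$. Hence in the cases under consideration
\[
\{[\{d_k,E_1\},E_2],E_3\}=0 .
\]
We show by induction on $p$ that $d_k\alpha=0$ for sections $\alpha$ of $U^p_\I$, starting from $U^p_\I=0$ for $p<-n$. Apply the last identity to $\alpha$. In every term except $-E_3E_2E_1d_k\alpha$, the operator $d_k$ acts on a form of lower degree $p$, so these terms vanish. Thus $d_k\alpha$ is killed by all triple contractions with $L$. It lies in $\wedge^m\ol L\otimes U_\I^{-n}$ with $m=n+p+k\ge3$, so it is zero.
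\end{proof}

\begin{proof}[Proof of lemma \ref{identity}]
The argument is that of \cite{Gu2}. Let $\sigma$ reverse the order of the factors in a wedge product. The Mukai pairing
\[
M(\alpha,\alpha')=(\sqrt{-1})^{n}\,\bigl[\sigma(\alpha)\wedge\ol{\alpha'}\,\bigr]_{\rm top}
\]
is a non-degenerate Hermitian form on $S$ with values in the top degree forms. It satisfies $M(E\alpha,\alpha')=M(\alpha,\ol E\alpha')$ for $E\in(\TT)\otimes\C$.

Choose local frames $e_k$ of $V_+$ and $f_k$ of $V_-$ with $\{e_k,\ol e_l\}=\delta_{kl}$ and $\{f_k,\ol f_l\}=-\delta_{kl}$. The elements $\ol e_k$ and $\ol f_k$ annihilate $\psi$. Moving factors from one side of $M$ to the other, we find that the monomials $e_If_J\psi$ are mutually orthogonal and that
\[
M(e_If_J\psi,e_If_J\psi)=(-1)^{|J|}M(\psi,\psi).
\]
Since $M$ is non-degenerate, $M(\psi,\psi)$ is a volume form, and we orient $X$ by it. Let $\tau$ act on $S^{i,j}$ by $(-1)^j$. Then $M(\alpha,\tau\alpha')/M(\psi,\psi)$ is a Hermitian metric for which the $S^{i,j}$ are orthogonal, and the $L^2$ product is $(\alpha,\alpha')=\int_XM(\alpha,\tau\alpha')$.

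By Stokes' theorem, $\int_XM(d\alpha,\alpha')=-\int_XM(\alpha,d\alpha')$. Hence $d^*=-\tau d\tau$. As $\tau$ commutes with $D_+$ and anticommutes with $D_-$, we obtain $d^*=D_--D_+$.
\end{proof}

\end{document}
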